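\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\abs#1{\left|#1\right|}
\def\norm#1{\left\|#1\right\|}
\def\inner#1#2{\langle #1,#2\rangle}
\def\calA{\mathcal{A}}
\def\calL{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{An elementary proof that geodesic rays\\
of the $N$-body problem are expansive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burgos and Maderna proved that along a free time minimizer of the
Newtonian $N$-body problem, defined for all future time, each mutual
distance grows either like $t^{2/3}$ or like $t$.
We give a short self-contained proof.
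It rests on one inequality: the action of a minimizer over a time $T$
exceeds that of free particles with the same endpoints
by at most a constant times $T^{1/3}$.
The Marchal-Saari theory of final evolutions is not used.
The proof works in every dimension and requires only
minimality with fixed time.

\medskip

\noindent{\bf Keywords:} $N$-body problem, action minimizer,
geodesic ray, expansive motion.

\noindent{\bf AMS Subject Classification:} 70F10, 70F15, 37J51.
\end{abstract}

\section{Introduction}

The study of the final evolution of $N$ gravitating bodies goes back
to Chazy \cite{Cha1,Cha2}, and its most general result is due to
Marchal and Saari \cite{MarSaa}.
They showed that a motion $x(t)$ which exists for all future time is
either superhyperbolic, meaning that its diameter is not $O(t)$,
or of the form
\[
x(t)=ta+O(t^{2/3})\,.
\]
In the second case the bodies form clusters which recede from each
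other linearly, but a cluster may contain bound pairs
or have a very complicated dynamics.
For motions which minimize the action none of these complications
occurs. The purpose of this paper is to prove this directly,
without going through the general theory.

We fix the notation first.
Let $N\geq 2$ bodies with masses $m_i>0$ move in a Euclidean space $E$
of dimension $d\geq 1$, with norm $\abs{\,\cdot\,}$.
For $x=(r_1,\dots,r_N)\in E^N$ we put
\[
r_{ij}=\abs{r_i-r_j},\qquad
U(x)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad
\norm{x}^2=\sum_{i}m_i\abs{r_i}^2 ,
\]
and we call $\Omega$ the set where all the $r_{ij}$ are positive.
Inner products and gradients in $E^N$ refer to the mass norm
$\norm{\,\cdot\,}$. Thus Newton's equation reads $\ddot x=\nabla U(x)$,
and the energy is $\frac12\norm{\dot x}^2-U(x)$.
For $h\geq 0$, the actions of an absolutely continuous curve
$\gamma:[0,T]\to\Omega$ are
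\[
\calA(\gamma)=\int_0^T\Big(\tfrac12\norm{\dot\gamma}^2+U(\gamma)\Big)\,dt\,,
\qquad
\calA_h(\gamma)=\calA(\gamma)+hT\,.
\]

\begin{definition}\label{def:min}
A curve in $\Omega$ is a \emph{minimizer} if each of its compact arcs
minimizes $\calA$ among the curves in $\Omega$ with the same endpoints
and the same duration.
It is a \emph{free time minimizer} of $\calA_h$ if each of its compact
arcs minimizes $\calA_h$ among the curves in $\Omega$ with the same
endpoints and any duration.
A \emph{geodesic ray} of the Jacobi-Maupertuis metric
$j_h=2(h+U)\norm{dx}^2$ is a curve whose arclength parameterization
embeds $[0,+\infty)$ isometrically in $(\Omega,j_h)$.
\end{definition}

In \cite{BurMa} the competing curves may also have collisions.
A free time minimizer in that sense is one in ours,
so the theorems below apply to it.
As in \cite{BurMa}, the center of mass is assumed to be at rest.
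The earlier work on rays can be summarized according to the energy.

\begin{enumerate}
\item[(i)]
For $h=0$ and $d\geq 2$, Da Luz and Maderna \cite{DaLMa} proved that free
time minimizers are \emph{completely parabolic}, that is, $\dot x(t)\to 0$.

\item[(ii)]
For $h>0$ and $d\geq 2$, Maderna and Venturelli \cite{MaVe} constructed
rays which are \emph{completely hyperbolic}, that is,
$x(t)=ta+o(t)$ with $a\in\Omega$.
They also showed that free time minimizers are never superhyperbolic.
Polimeni and Terracini \cite{PolTer} constructed rays of the parabolic,
hyperbolic and mixed types by minimizing a renormalized action;
see \cite{Wu} for recent extensions.

\item[(iii)]
For all $h\geq 0$, Burgos and Maderna \cite{BurMa} proved that there
are no other types. This is Theorem \ref{thm:main} below.
Later papers, such as \cite{YanZha}, quote it from \cite{BurMa},
and we know of no other proof.
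\end{enumerate}

\begin{notation}
For positive functions, $f\approx g$ means that $f/g$ and $g/f$
are bounded for large values of the variable.
\end{notation}

\begin{thm}[Burgos-Maderna \cite{BurMa}]\label{thm:main}
Let $x:[0,+\infty)\to\Omega$ be a free time minimizer of $\calA_h$,
where $h\geq 0$.
Each mutual distance satisfies $r_{ij}(t)\approx t^{2/3}$ or
$r_{ij}(t)\approx t$, and in particular tends to infinity.
If the first alternative holds for every pair, then $h=0$ and $x$ is
completely parabolic. In all other cases $h>0$.
If the second alternative holds for every pair,
then $x$ is completely hyperbolic.
\end{thm}

We will obtain it from the following statement,
in which the duration of the competing curves is never varied.

\begin{thm}\label{thm:fixed}
For every minimizer $x:[0,+\infty)\to\Omega$ there is
$a=(a_1,\dots,a_N)\in E^N$ such that $x(t)=ta+O(t^{2/3})$,
$\dot x(t)\to a$, and for all $i<j$
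\[
r_{ij}(t)\approx t^{2/3}\;\textit{ if }\;a_i=a_j\,,
\qquad
r_{ij}(t)\approx t\;\textit{ if }\;a_i\neq a_j\,.
\]
The energy of $x$ is $\frac12\norm{a}^2$.
\end{thm}

The proof in \cite{BurMa} excludes superhyperbolicity by means of the
action estimates of \cite{Ma,MaVe}.
It then invokes four results of \cite{MarSaa}: the alternative recalled
above, the existence of an asymptotic energy for each cluster,
and the descriptions of the clusters of zero and of negative
asymptotic energy.
The latter clusters are finally ruled out by decomposing the action
and modifying the motion of one cluster.

None of these results is used here.
We compare the minimizer with a perturbed straight line, and obtain
an inequality, (\ref{eq:key}) below, with two nonnegative terms
on its left side.
The kinetic term gives the expansion $ta+O(t^{2/3})$.
The potential term shows that the bodies are well separated at least
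once in each interval $[e^n,e^{n+1}]$,
and an energy identity extends the separation to all large times.
The whole argument consists of Lemmas \ref{lem:line}, \ref{lem:sub}
and \ref{lem:drift}, and it can be read without Section \ref{sect:rays}.

The techniques have well known sources.
Averaging the action over a family of perturbations is Marchal's idea
\cite{Mar,Che}.
The closest precedents of Lemma \ref{lem:line} are Maderna's upper bound
for the minimal action \cite{Ma}, and the argument of Assouline and
Mazzucchelli \cite[Section 2]{AssMaz}, who bound the Jacobi-Maupertuis
distance for $d\geq 3$ using a broken line with a random vertex.
Those bounds hold up to a multiplicative constant.
What matters here is to have the exact action of the free motion as
leading term, so that it can be subtracted;
a subtraction of this kind also underlies \cite{PolTer}.
The summation in Lemma \ref{lem:drift} is the usual one in Campanato's
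criterion for H\"older continuity.
Lemma \ref{lem:sub} takes the place of \cite[Corollary 4]{MarSaa}.
Its change of variables is classical in the study of total collisions
and parabolic motions (see \cite{Cha1,Win}), and is applied to expansive
motions with a given profile in \cite{Wu}.

The geometric consequences drawn in \cite{BurMa} also follow,
now without von Zeipel's theorem on singularities.

\begin{coro}\label{coro:ray}
Let $h\geq 0$, let $\gamma$ be a geodesic ray of $j_h$ parameterized by
arclength, and let $q_{ij}(s)$ be the mutual distances in $\gamma(s)$.
\begin{enumerate}
\item[(i)] When run with energy $h$, the ray is a free time minimizer of
$\calA_h$ defined on all of $[0,+\infty)$.
\item[(ii)] If $h>0$, each pair satisfies $q_{ij}(s)\approx s^{2/3}$ or
$q_{ij}(s)\approx s$. If $h=0$, each pair satisfies $q_{ij}(s)\approx s^2$.
\end{enumerate}
\end{coro}

\begin{coro}\label{coro:converse}
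For $h\geq 0$, every free time minimizer $x:[0,+\infty)\to\Omega$
of $\calA_h$ is a geodesic ray of $j_h$.
\end{coro}

\section{The variational setting}

\subsection{Minimizers and their energy}\label{subs:energy}

Since $\Omega$ is open and $U$ is smooth on it, a minimizer satisfies
the Euler-Lagrange equation $\ddot x=\nabla U(x)$.
Hence it is smooth and has constant energy.
A free time minimizer of $\calA_h$ is a minimizer, and its energy is $h$.
Indeed, if an arc $x|_{[0,T]}$ is run as $t\mapsto x(t/\lambda)$,
its action $\calA_h$ becomes
\[
\frac1\lambda\int_0^T\tfrac12\norm{\dot x}^2dt
+\lambda\int_0^T\big(U(x)+h\big)\,dt\,,
\]
and the derivative of this expression must vanish at $\lambda=1$.

\subsection{An upper bound for the action}

\begin{lemma}\label{lem:line}
There is a constant $C$, depending only on $N$ and the masses,
such that every minimizer $x:[0,T]\to\Omega$ satisfies
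\begin{equation}\label{eq:key}
\int_0^T\Big(\tfrac12\norm{\dot x-v_T}^2+U(x)\Big)\,dt\;\leq\;C\,T^{1/3},
\qquad\textit{where}\quad v_T=\frac{x(T)-x(0)}{T}\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $v_T$ is the mean value of $\dot x$, the left side of (\ref{eq:key})
equals $\calA(x)-\frac12T\norm{v_T}^2$.
The same identity holds for any curve with the same endpoints
and duration. We apply it to
\[
\gamma_w(t)=\ell(t)+\varphi(t)\,w\,,\qquad
\ell(t)=x(0)+t\,v_T\,,\qquad
\varphi(t)=\min\{t,T-t\}^{2/3},
\]
where $w\in E^N$.
By minimality, whenever $\gamma_w$ has no collisions
the left side of (\ref{eq:key}) is at most
\[
\tfrac12\norm{w}^2\int_0^T\dot\varphi^2\,dt+\int_0^TU(\gamma_w)\,dt\,.
\]
Now $\int_0^T\dot\varphi^2\,dt=\frac83\,(T/2)^{1/3}$ and
$\int_0^T\varphi^{-1}dt=6\,(T/2)^{1/3}$.
So it is enough to find $w$, with all $\abs{w_i}\leq N$,
such that $\gamma_w$ has no collisions and
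\begin{equation}\label{eq:pot}
\int_0^TU(\gamma_w)\,dt\;\leq\;3\mu\int_0^T\frac{dt}{\varphi}\,,
\qquad\text{where}\quad\mu=\sum_{i<j}m_im_j\,.
\end{equation}

If $d=1$, the bodies keep their order along $x$, hence also along $\ell$.
Number them from left to right and take $w_i=i$.
Then all mutual distances in $\gamma_w(t)$ exceed $\varphi(t)$,
which gives both properties.

If $d\geq 2$, choose $w_1,\dots,w_N$ independently and uniformly in the
unit ball $B$ of $E$.
For any $b\in E$, separating the cases $\abs{b+u}\geq 1$ and
$\abs{b+u}<1$ gives
\[
\frac1{\operatorname{vol}B}\int_B\frac{du}{\abs{b+u}}
\;\leq\;1+\frac1{\operatorname{vol}B}\int_B\frac{du}{\abs{u}}
\;=\;1+\frac{d}{d-1}\;\leq\;3\,.
\]
For $0<t<T$, the distance between bodies $i$ and $j$ in $\gamma_w(t)$ is
$\varphi(t)\abs{b(t)+w_i}$, where
$b(t)=(\ell_i(t)-\ell_j(t))/\varphi(t)-w_j$ does not depend on $w_i$.
Therefore the expected value of $U(\gamma_w(t))$ is at most
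$3\mu/\varphi(t)$, and by Fubini's theorem
(\ref{eq:pot}) holds with positive probability.
Moreover, these two bodies collide only if $w_i$ lies on the piecewise
smooth curve $t\mapsto -b(t)$, which has measure zero in $E$.
Thus almost every $\gamma_w$ has no collisions, and the required $w$ exists.
\end{proof}

\section{Geodesic rays as minimizers}\label{sect:rays}

In this section we assume Theorem \ref{thm:main} and deduce the
corollaries. Let $\calL_h$ denote the length for $j_h$.
The inequality
$\frac12\norm{\dot x}^2+U+h\geq\sqrt{2(h+U)}\,\norm{\dot x}$
shows that $\calA_h\geq\calL_h$, with equality for curves of energy $h$.
Every regular curve in $\Omega$ can be run with energy $h$,
because $h+U>0$.
Consequently, a curve of energy $h$ is a free time minimizer of $\calA_h$
if and only if its compact arcs minimize length.
The length of such a curve up to time $t$ is
\begin{equation}\label{eq:length}
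\sigma(t)=2ht+2\int_0^tU(x(\zeta))\,d\zeta\,.
\end{equation}

\begin{proof}[Proof of Corollary \ref{coro:ray}]
Let $x=\gamma\circ\sigma:[0,t^*)\to\Omega$ be the parameterization with
energy $h$. By the above it is a free time minimizer,
so (\ref{eq:key}) and (\ref{eq:length}) give
\[
2ht\leq\sigma(t)\leq 2ht+2C\,t^{1/3}.
\]
Since a ray has infinite length, $t^*=+\infty$, which proves (i).
If $h>0$, the same inequalities give $\sigma(t)\approx t$.
If $h=0$, Theorem \ref{thm:main} gives $r_{ij}(t)\approx t^{2/3}$ for every
pair, so $U(x(t))\approx t^{-2/3}$ and $\sigma(t)\approx t^{1/3}$.
In both cases (ii) follows from Theorem \ref{thm:main} and
$q_{ij}(\sigma(t))=r_{ij}(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:converse}]
The curve $x$ has energy $h$, so its compact arcs minimize length.
By Theorem \ref{thm:main} we have $U(x(t))\geq c/t$ for some $c>0$
and all large $t$. Hence the length (\ref{eq:length}) tends to infinity.
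\end{proof}

\section{Expansion of the subsystems}

The next lemma turns an averaged bound for the potential into a
pointwise bound for the distances. It involves no minimization.

\begin{lemma}\label{lem:sub}
Let $x:[0,+\infty)\to\Omega$ be a solution of Newton's equation such that,
as $t\to+\infty$,
\[
x(t)=ta+O(t^{2/3})
\qquad\textit{and}\qquad
\int_0^tU(x(\zeta))\,d\zeta=O(t^{1/3})\,.
\]
If $i\neq j$ and $a_i=a_j$, then $r_{ij}(t)\approx t^{2/3}$.
\end{lemma}

\begin{proof}
For $t=e^\tau\geq 1$ define
\[
z(\tau)=t^{-2/3}x(t)\,,\qquad y(\tau)=z(\tau)-e^{\tau/3}a\,.
\]
By the first hypothesis $y$ is bounded.
Differentiating $x(t)=ta+t^{2/3}y(\log t)$ twice, and using
$\nabla U(x)=t^{-4/3}\nabla U(z)$, we get
\[
y''+\tfrac13\,y'=\tfrac29\,y+\nabla U(z)\,,
\]
where primes are derivatives with respect to $\tau$.
Hence the function
\[
F=\tfrac12\norm{y'}^2-\tfrac19\norm{y}^2-U(z)
\]
satisfies
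$F'=-\frac13\norm{y'}^2-\frac13\,e^{\tau/3}\inner{\nabla U(z)}{a}$.
In the sum
\[
\inner{\nabla U(z)}{a}=
-\sum_{k<l}m_km_l\,\frac{\inner{z_k-z_l}{a_k-a_l}_E}{\abs{z_k-z_l}^3}
\]
only the pairs with $a_k\neq a_l$ contribute, and for them
$\abs{z_k-z_l}\approx e^{\tau/3}$.
The sum is therefore $O(e^{-2\tau/3})$, and
\begin{equation}\label{eq:F}
F'=-\tfrac13\norm{y'}^2+O(e^{-\tau/3})\,.
\end{equation}

By the second hypothesis there is $\kappa>0$ such that,
for every integer $n\geq 0$,
\[
\int_n^{n+1}U(z(\tau))\,d\tau=
\int_{e^n}^{e^{n+1}}t^{-1/3}\,U(x(t))\,dt\;\leq\;\kappa\,.
\]
Choose $\tau_n\in[n,n+1]$ with $U(z(\tau_n))\leq\kappa$.
Then the sequence $F(\tau_n)$ is bounded from below.
Integrating (\ref{eq:F}) over $[0,\tau_n]$ and letting $n\to\infty$,
we find that $\int_0^\infty\norm{y'}^2d\tau$ is finite. In particular,
\begin{equation}\label{eq:osc}
\max_{n\leq\tau\leq n+1}\norm{y(\tau)-y(\tau_n)}
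\;\leq\;\Big(\int_n^{n+1}\norm{y'}^2d\tau\Big)^{1/2}\longrightarrow\;0\,.
\end{equation}

Now let $a_i=a_j$, so that $t^{-2/3}r_{ij}(t)=\abs{z_i-z_j}=\abs{y_i-y_j}$.
This quantity is bounded, and at the times $\tau_n$ it is at least
$m_im_j/\kappa$.
By (\ref{eq:osc}), it is at least $m_im_j/(2\kappa)$ for all large $\tau$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The asymptotic velocity}

\begin{lemma}\label{lem:drift}
For every minimizer $x:[0,+\infty)\to\Omega$ there is $a\in E^N$ such that
$x(t)=ta+O(t^{2/3})$.
\end{lemma}

\begin{proof}
Let $v_t=(x(t)-x(0))/t$.
For $0<t\leq T\leq 2t$, the Cauchy-Schwarz inequality
and (\ref{eq:key}) give
\[
\norm{v_t-v_T}=\frac1t\norm{\int_0^t(\dot x(\zeta)-v_T)\,d\zeta}
\leq\Big(\frac{2C\,T^{1/3}}{t}\Big)^{1/2}\leq 2\sqrt C\;t^{-1/3}.
\]
An arbitrary $T\geq t$ is reached through the times $t,2t,4t,\dots$, so
\[
\norm{v_t-v_T}\leq 2\sqrt C\;t^{-1/3}\sum_{k\geq 0}2^{-k/3}
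\leq 10\sqrt C\;t^{-1/3}.
\]
By Cauchy's criterion $v_T$ has a limit $a$ as $T\to+\infty$.
Passing to the limit and multiplying by $t$, we obtain
$\norm{x(t)-x(0)-ta}\leq 10\sqrt C\;t^{2/3}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:fixed} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Lemma \ref{lem:drift} gives $x(t)=ta+O(t^{2/3})$,
and hence $r_{ij}(t)\approx t$ when $a_i\neq a_j$.
By (\ref{eq:key}) the second hypothesis of Lemma \ref{lem:sub} also holds,
so $r_{ij}(t)\approx t^{2/3}$ when $a_i=a_j$.
It follows that $U(x(t))\to 0$ and that
$\ddot x=\nabla U(x)=O(t^{-4/3})$ is integrable.
Thus $\dot x(t)$ has a limit, which must be $a=\lim x(t)/t$,
and the energy equals $\frac12\norm{a}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{subs:energy}, $x$ is a minimizer of energy $h$.
Theorem \ref{thm:fixed} gives the alternative for each pair,
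as well as $h=\frac12\norm{a}^2$.
Since the center of mass is at rest, $\sum_i m_ia_i=0$.
If all the distances grow like $t^{2/3}$, the $a_i$ are all equal,
and so they vanish. Then $h=0$ and $\dot x(t)\to 0$.
Otherwise two of the $a_i$ differ, so $a\neq 0$ and $h>0$.
Finally, if all the distances grow like $t$, then $a\in\Omega$
and the motion is completely hyperbolic.
\end{proof}

\end{document}
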